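# Local cancellation in hereditary operator inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadias, Bello and Yakubovich proved that a factor $f$ can be cancelled, up to similarity, from an inequality $(\alpha f)(T^*,T)\ge0$, provided that $f>0$ on $[0,1]$ and $\sum|f_n|T^{*n}T^n$ converges in norm. We show that $f$ need only be positive where $\alpha$ is not, and that strong convergence suffices if positivity is measured against an explicit threshold. The threshold vanishes in the norm-convergent case and is sharp in general. In particular, similarity to an $a$-contraction requires a sign condition at the single point $t=1$. For symbols analytic on the closed disc we determine exactly when cancellation is possible.

## 1. Introduction and results

Let $T$ be a bounded operator on a nonzero complex Hilbert space $H$. Let $\mathcal A_T$ be the set of real power series $f=\sum f_nt^n$ for which $\sum|f_n|T^{*n}T^n$ converges strongly. For such $f$ put
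$$f(T^*,T)=\sum f_nT^{*n}T^n,\qquad \|f\|_T=\Big\|\sum|f_n|T^{*n}T^n\Big\|.$$
Write $f\in\mathcal A_T^0$ if the last series converges in norm. Write $T\in\mathcal S(\alpha)$ if $\alpha\in\mathcal A_T$ and $T$ is similar to an operator $T_1$ with $\alpha(T_1^*,T_1)\ge0$. An *$a$-contraction* is an operator with $(1-t)^a(T^*,T)\ge0$.

### Previous results

To my knowledge, the best general cancellation theorem is the following. It extends a theorem of Bello and Yakubovich [3] for $\alpha=1-t$.

**Theorem** (Abadias–Bello–Yakubovich [1, Theorem 1.1]). *Let $\sigma(T)\subset\overline{\mathbb D}$, and let $\alpha\in\mathcal A_T$ and $f\in\mathcal A_T^0$ have summable coefficients. If $f>0$ on $[0,1]$ and $(\alpha f)(T^*,T)\ge0$, then $T\in\mathcal S(\alpha)$.*

The proofs in [1, 3] write $f$ as a quotient of two series with nonnegative coefficients, which forces $f$ to be positive throughout $[0,1]$. Some particular factors with zeros have been treated by other means. For example, the case $\alpha=1-t$, $f=t^n$ is due to Cassier and Suciu [5]. The aim of deducing similarity to an $a$-contraction from the behaviour of the symbol near $t=1$ is stated in the introduction of [2].

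### New results

Let $\sigma_{ap}(T)$ be the approximate point spectrum, and put
$$\Sigma(T)=\{|\lambda|^2:\lambda\in\sigma_{ap}(T)\}.$$
For $f\in\mathcal A_T$ let $f_{>N}^{\pm}=\sum_{n>N}\max(\pm f_n,0)\,t^n$, and define the *threshold*
$$\rho_T(f)=\inf_N\ \lim_{j\to\infty}\big\|(f_{>N}^-)^j\big\|_T^{1/j}.$$
By Lemma 1 below, $\rho_T(f)=0$ for all $f\in\mathcal A_T^0$, and $\rho_T((1-t)^a)=0$ whenever $a>0$ and $(1-t)^a\in\mathcal A_T$.

**Theorem A.** *Let $T$ be any bounded operator and let $\alpha,f\in\mathcal A_T$. Suppose that at each $t\in\Sigma(T)$,*
$$f(t)>\rho_T(f)\qquad\text{or}\qquad\alpha(t)>\rho_T(\alpha).$$
*If $(\alpha f)(T^*,T)\ge0$, then $T\in\mathcal S(\alpha)$.*

In the theorem of [1], $\rho_T(f)=0$ and the first alternative holds on all of $[0,1]$. Taking $\alpha=(1-t)^a$ in Theorem A gives the following at once.

**Corollary 1.** *Let $\sigma(T)\subset\overline{\mathbb D}$, $a>0$, $\sum|f_n|<\infty$, and $(1-t)^a,f\in\mathcal A_T$. Assume $f(1)>\rho_T(f)$; for $f\in\mathcal A_T^0$ this just means $f(1)>0$. If $((1-t)^af)(T^*,T)\ge0$, then $T$ is similar to an $a$-contraction.*

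Here $f$ may vanish and change sign in $[0,1)$. For $0<a<1$, the functional model of [1, Theorem 1.3] therefore applies to all these operators up to similarity.

For analytic symbols the cancellation problem has a complete answer. Let $\mathcal O$ be the set of real power series with radius of convergence greater than $1$.

**Theorem B.** *For $\alpha,f\in\mathcal O$ with $\alpha\not\equiv0$, the following are equivalent.*

**(i)** *Every $T$ with $\sigma(T)\subset\overline{\mathbb D}$ and $(\alpha f)(T^*,T)\ge0$ belongs to $\mathcal S(\alpha)$.*

**(ii)** *Every $s\in[0,1]$ with $\alpha(s)\le0$ and $f(s)\le0$ is exceptional. This means that $\alpha(s)=0$, the first nonzero derivative of $\alpha$ at $s$ is positive, and either*

- *$s=0$, or*
- *$s>0$, $f(s)=0$, $f'(s)<0$, and $\alpha f<0$ on $(s,1]$.*

There are at most two exceptional points. So for analytic symbols the sign condition of Theorem A, taken over $[0,1]$, is necessary apart from these points.

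**Corollary 2.** (a) *Let $\gamma\in\mathcal O$. Every $T$ with $\sigma(T)\subset\overline{\mathbb D}$ and $\gamma(T^*,T)\ge0$ is similar to a contraction if and only if $\gamma(1)<0$, or $\gamma(1)=0$ and $\gamma'(1)<0$.*

(b) *Let $a>0$ be a non-integer and $0\not\equiv f\in\mathcal O$. Every $T$ with $\sigma(T)\subset\overline{\mathbb D}$, $(1-t)^a\in\mathcal A_T$ and $((1-t)^af)(T^*,T)\ge0$ is similar to an $a$-contraction if and only if $f>0$ on some interval $(1-\varepsilon,1)$.*

Finally, the threshold is sharp.

**Theorem C.** *Let $0<\theta<1$ and $\varepsilon>0$. There exist a weighted shift $T$ with $\sigma(T)\subset\overline{\mathbb D}$, and $g\in\mathcal A_T$ with nonnegative coefficients, $g(1)\le\varepsilon$ and $\|g\|_T\le1$, such that*
$$\big((1-t)(\theta-g)\big)(T^*,T)\ge0$$
*but $T$ is not power bounded.*

Here $f=\theta-g$ satisfies $f\ge\theta-\varepsilon$ on $[0,1]$ and $\rho_T(f)\le1$. Thus $\rho_T(f)$ in Theorem A cannot be replaced by $c\,\rho_T(f)$ for any $c<1$, even when $\alpha=1-t$. In particular, the theorem of [1] becomes false if $\mathcal A_T^0$ is simply replaced by $\mathcal A_T$.

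The proof of Theorem A uses a Krein–Rutman argument [7] in place of factorization. This is in the spirit of the use of pure states in real algebra [4]. The main new step is the localization in Lemma 5.

## 2. Preliminaries

Write $X\gg0$ if $X$ is positive and invertible. Put $\Phi(X)=T^*XT$. For $f\in\mathcal A_T$ and self-adjoint $X$, define $f(\Phi)X$ by the absolutely convergent quadratic form $\sum f_n\langle XT^nx,T^nx\rangle$.

By the theorems of Tonelli and Fubini, $\mathcal A_T$ is an algebra, $\|\cdot\|_T$ is submultiplicative, and $(fg)(\Phi)=f(\Phi)g(\Phi)$. Let $\mathcal P\subset\mathcal A_T$ consist of the series with nonnegative coefficients. If $b\in\mathcal P$ and $X\ge0$, then $b(\Phi)X\ge b(0)X$.

For $\alpha\in\mathcal A_T$,
$$T\in\mathcal S(\alpha)\iff\alpha(\Phi)X\ge0\ \text{ for some }X\gg0.\tag{1}$$
Indeed, $T_1=ATA^{-1}$ corresponds to $X=A^*A$.

Testing on approximate eigenvectors gives $\sum|f_n|t^n\le\|f\|_T$ for $t\in\Sigma(T)$. The maximum of the compact set $\Sigma(T)$ is $r(T)^2$, where $r(T)$ is the spectral radius. Hence every $f\in\mathcal A_T$ is continuous on $[0,r(T)^2]$.

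### Tails

**Lemma 1.** *Let $f\in\mathcal A_T$. Then $\rho_T(f)=0$ in each of these cases:*

(a) *$\sum\max(-f_n,0)T^{*n}T^n$ converges in norm;*

(b) *$f_n\ge-Cn^{-1-a}$ for $n\ge1$, where $a>0$ and $\sum_{n\ge1} n^{-1-a}t^n\in\mathcal A_T$.*

*Proof.* In case (a), $\|f_{>N}^-\|_T\to0$.

In case (b), let $h=\sum_{n>N}n^{-1-a}t^n$ and $\eta_N=2^{2+a}h(1)$. If $n=i+j$, then $i$ or $j$ is at least $n/2$. Hence $h^2\le\eta_Nh$ coefficientwise. It follows that $\|(f_{>N}^-)^j\|_T\le C^j\eta_N^{j-1}\|h\|_T$, so $\rho_T(f)\le C\eta_N\to0$. ∎

For non-integer $a>0$, the coefficients of $(1-t)^a$ are comparable in modulus to $n^{-1-a}$, so (b) applies to it. For integer $a$, (a) applies.

The next lemma refines the treatment of the negative tail in [1, 3].

**Lemma 2.** *Let $f\in\mathcal A_T$, and suppose $f>\rho_T(f)$ on a compact set $E\subset\Sigma(T)$. Then there are a real polynomial $p$, positive on $E$, and $g,u\in\mathcal P$ such that*
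$$fg=pg+u,\qquad g(0)>0,\qquad u(0)=1.$$

*Proof.* Choose $c>\rho_T(f)$ with $f>c$ on $E$. The limits in the definition of $\rho_T(f)$ decrease with $N$. So for large $N$ the polynomial $p=\sum_{n\le N}f_nt^n-c$ is positive on $E$, and
$$g=(c-f_{>N}^-)^{-1}=\sum_{j\ge0}c^{-j-1}(f_{>N}^-)^j$$
belongs to $\mathcal P$. Take $u=1+f_{>N}^+\,g$. ∎

### Eigenstates

An *eigenstate* of $\Phi$ with eigenvalue $t$ is a state $\omega$ on $L(H)$, not necessarily normal, with $\omega\circ\Phi=t\omega$. Then $t=\omega(T^*T)$, and $\omega(p(\Phi)X)=p(t)\omega(X)$ for every polynomial $p$. We never use this identity for infinite series.

If $x_n$ are unit vectors with $(T-\lambda)x_n\to0$, then every weak\* cluster point of the states $\langle\,\cdot\,x_n,x_n\rangle$ is an eigenstate with eigenvalue $|\lambda|^2$.

**Lemma 3.** *Let $K$ be a nonempty convex cone of self-adjoint operators with $\Phi(K)\subset K$. If $K$ contains no $X\gg0$, then some eigenstate is nonpositive on $K$.*

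*Proof.* Separate $K$ from the open cone $\{X\gg0\}$ by the Hahn–Banach theorem. This shows that the set of states that are nonpositive on $K$ is nonempty. That set is convex and weak\* compact, and the weak\* continuous map
$$\omega\mapsto\frac{\omega+\omega\circ\Phi}{1+\omega(T^*T)}$$
sends it into itself. The Schauder–Tychonoff theorem gives a fixed point, which is an eigenstate. ∎

The hypothesis of the next lemma is modelled on the Hautus test of control theory [6].

**Lemma 4.** *Let $\omega$ be an eigenstate with eigenvalue $t$, and let $G\ge0$. If $(T-\lambda)^*(T-\lambda)+G\gg0$ whenever $|\lambda|^2=t$, then $\omega(G)>0$. In particular, taking $G=0$ shows that $t\in\Sigma(T)$.*

*Proof.* By compactness, $(T-\lambda)^*(T-\lambda)+G\ge\delta I$ with $\delta>0$ independent of $\lambda$. If $t=0$, apply $\omega$.

If $t>0$, put $A_\lambda=\sum_{n=0}^{N-1}\lambda^{-n}T^n$, so that $(T-\lambda)A_\lambda=\lambda^{1-N}T^N-\lambda I$. Apply $\omega(A_\lambda^*\,\cdot\,A_\lambda)$ to the inequality and average over the circle $|\lambda|^2=t$. The cross terms vanish, and we get
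$$2t+N\omega(G)\ge N\delta.$$
Let $N\to\infty$. ∎

## 3. Localization

The next lemma constructs an operator that lives on the part of the spectrum lying over an interval $J$, up to errors controlled by $D$. No gap in the spectrum of $T$ is required.

**Lemma 5.** *Let $D\ge0$. Let $J$ be a relatively open interval of $[0,\infty)$, and let $B\subset J$ be compact and nonempty. Assume that*
$$G(z):=(z-T)^*(z-T)+D^2\gg0\qquad\text{whenever }|z|^2\in J\setminus B.$$
*Let $q$ be a real polynomial that is positive on $J$. Then there are $W\ge0$ and a polynomial $b\in\mathcal P$ such that*

(a) *$q(\Phi)W+b(\Phi)D^2\ge0$;*

(b) *$\omega(W+D^2)>0$ for every eigenstate $\omega$ with eigenvalue in $B$.*

*Proof.* We first choose a domain $\Omega$ and an index set $\mathbb I$.

- If $0\notin J$, choose $0<s_1<r_1<r_2<s_2$ with $B\subset(r_1^2,r_2^2)$ and $[s_1^2,s_2^2]\subset J$. Put $\Omega=\{r_1<|z|<r_2\}$ and $\mathbb I=\mathbb Z$.
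- If $0\in J$, choose $0<r_2<s_2$ with $B\subset[0,r_2^2)$ and $[0,s_2^2]\subset J$. Put $s_1=0$, $\Omega=\{|z|<r_2\}$ and $\mathbb I=\{0,1,2,\dots\}$.

*Step 1: an intertwining relation.* On $\partial\Omega$ define the continuous functions $L(z)=G(z)^{-1}(z-T)^*$ and $M(z)=G(z)^{-1}D$. Then
$$L(z)(z-T)+M(z)D=I.\tag{2}$$
For $n\in\mathbb I$ put
$$P_n=\frac1{2\pi i}\int_{\partial\Omega}z^nL(z)\,dz,\qquad M_n=\frac1{2\pi i}\int_{\partial\Omega}z^nM(z)\,dz.$$
Since $\int_{\partial\Omega}z^n\,dz=0$, identity (2) gives $P_nT=P_{n+1}+M_nD$.

The norms of $P_n$ and $M_n$ are $O(r_2^n)$ for $n\ge0$ and $O(r_1^n)$ for $n<0$. Let $c_n=s_2^{-n}$ for $n\ge0$ and $c_n=s_1^{-n}$ for $n<0$. Then
$$Px=(c_nP_nx)_n,\qquad Mx=(c_nM_nx)_n$$
define bounded operators $H\to\ell^2(\mathbb I,H)$, and
$$PT=SP+MD,\qquad\text{where }(Sy)_n=\frac{c_n}{c_{n+1}}\,y_{n+1}.\tag{3}$$
Note that $s_1^2I\le S^*S\le s_2^2I$.

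*Step 2: proof of (a).* Let $\Psi(R)=S^*RS$. Every eigenstate $\omega$ of $\Psi$ has eigenvalue in $[s_1^2,s_2^2]$, and therefore $\omega(q(\Psi)I)>0$. Apply Lemma 3 to $S$ and the cone $\{q(\Psi)R:R\ge0\}$. We obtain $R\ge0$ with $q(\Psi)R\gg0$. After adding a small multiple of $I$ and rescaling, we have $R\gg0$ and $q(\Psi)R\ge I$. Put $W=P^*RP$.

Let $d=\deg q$ and $e(x)=\big(\sum_{j=0}^d\|DT^jx\|^2\big)^{1/2}$. By (3),
$$PT^n=S^nP+\sum_{j<n}S^{n-1-j}MDT^j.$$
So $\|PT^nx-S^nPx\|\le C_1e(x)$ for $0\le n\le d$. Consequently
$$\langle (q(\Phi)W)x,x\rangle=\sum_{n=0}^dq_n\langle RPT^nx,PT^nx\rangle\ge\|Px\|^2-C_2\|Px\|e(x)-C_2e(x)^2\ge-C_3e(x)^2.$$
This is (a), with $b=C_3(1+t+\dots+t^d)$.

*Step 3: proof of (b).* Let $\lambda\in\Omega$. By (2),
$$(z-\lambda)L(z)=I-M(z)D+L(z)(T-\lambda).$$
Divide by $z-\lambda$ and integrate over $\partial\Omega$. We get
$$P_0=I+A_1D+A_2(T-\lambda)$$
with bounded operators $A_1,A_2$. Since $W$ dominates a positive multiple of $P_0^*P_0$, it follows that
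$$(T-\lambda)^*(T-\lambda)+D^2+W\gg0.$$
Now apply Lemma 4. ∎

## 4. Proof of Theorem A

The sets $\{f>\rho_T(f)\}$ and $\{\alpha>\rho_T(\alpha)\}$ form a relatively open cover of $\Sigma(T)$. Shrink it to a cover by two compact sets and apply Lemma 2 to each. This gives
$$fg=pg+u,\qquad\alpha k=qk+v,$$
with $g,u,k,v\in\mathcal P$, $k(0)>0$ and $u(0)=v(0)=1$. Here $p$ and $q$ are polynomials, and at each point of $\Sigma(T)$ at least one of them is positive.

Consider the $\Phi$-invariant cone
$$K=\{X=X^*:\alpha(\Phi)X\ge0\}.$$
The operator $Y=(fg)(\Phi)I$ lies in $K$, because $\alpha(\Phi)Y=g(\Phi)\big((\alpha f)(T^*,T)\big)$. Hence $b(\Phi)Y\in K$ for all $b\in\mathcal P$. Define $D\ge0$ by
$$D^2=(\alpha k)(\Phi)Y.$$
For any eigenstate $\omega$ with eigenvalue $t$, and any $b\in\mathcal P$,
$$\omega(b(\Phi)Y)=p(t)\,\omega((bg)(\Phi)I)+\omega((bu)(\Phi)I),\tag{4}$$
$$\omega(b(\Phi)D^2)=q(t)\,\omega((bk)(\Phi)Y)+\omega((bv)(\Phi)Y).\tag{5}$$
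If $p(t)>0$, then (4) gives $\omega(b(\Phi)Y)\ge b(0)$. Inserting this in (5), we find that
$$p(t)>0\text{ and }q(t)>0\quad\Longrightarrow\quad\omega(D^2)\ge1.\tag{6}$$

Suppose that $T\notin\mathcal S(\alpha)$. By (1) and Lemma 3, there is an eigenstate $\omega_0$ that is nonpositive on $K$. By Lemma 4, its eigenvalue $t_0$ lies in $\Sigma(T)$. Since $\omega_0(Y)\le0$, we have $p(t_0)\le0$, and therefore $q(t_0)>0$.

For $\omega=\omega_0$, the left side of (5) is nonnegative and both terms on the right are nonpositive. So all three vanish. In particular,
$$\omega_0(D^2)=0,\qquad\omega_0((bk)(\Phi)Y)=0\quad\text{for all }b\in\mathcal P.\tag{7}$$

Let $J$ be the component of $\{t\ge0:q(t)>0\}$ containing $t_0$, and put
$$B=\{t\in\Sigma(T)\cap J:p(t)\le0\}.$$
Then $t_0\in B$. Also $B$ is compact, because $\{t\in\Sigma(T):p(t)\le0\}$ is a compact subset of $\{t\ge0:q(t)>0\}$, and $J$ is relatively closed in the latter set.

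We check the hypothesis of Lemma 5. Suppose it fails at some $z$ with $|z|^2\in J\setminus B$. Then there are unit vectors $x_n$ with $(T-z)x_n\to0$ and $Dx_n\to0$. Thus $|z|^2\in\Sigma(T)$, and both $p$ and $q$ are positive at $|z|^2$. But the vectors $x_n$ yield an eigenstate $\omega$ with eigenvalue $|z|^2$ and $\omega(D^2)=0$. This contradicts (6).

Take $W$ and $b$ from Lemma 5, and set
$$X=k(\Phi)W+(bk^2)(\Phi)Y.$$
Then
$$\alpha(\Phi)X=k(\Phi)\big[q(\Phi)W+b(\Phi)D^2\big]+v(\Phi)W\ge0,$$
so $X\in K$. On the other hand, (7) and Lemma 5(b) give
$$\omega_0(X)=\omega_0(k(\Phi)W)\ge k(0)\,\omega_0(W)>0.$$
This contradicts the choice of $\omega_0$. ∎

**Remark.** No argument that uses only the complete positivity of $\Phi$ can prove Theorem A. On $2\times2$ matrices, the completely positive map $\Theta(X)=(\operatorname{tr}X)e_{11}$ satisfies $(1-\Theta)\Theta=0$, which corresponds to $\alpha=1-t$ and $f=t$. Yet no $X\gg0$ satisfies $\Theta(X)\le X$.

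## 5. Proof of Theorem B and Corollary 2

Let $\nabla$ be the shift on sequences, $(\nabla\Lambda)_n=\Lambda_{n+1}$. For a positive sequence $\Lambda=(\Lambda_n)_{n\ge0}$, let $T_\Lambda$ be the weighted shift $e_n\mapsto e_{n+1}$, where $(e_n)$ is an orthogonal basis with $\|e_n\|^2=\Lambda_n$. Then $\|T_\Lambda^j\|^2=\sup_n\Lambda_{n+j}/\Lambda_n$. For $\gamma\in\mathcal A_{T_\Lambda}$, we have $\gamma(T_\Lambda^*,T_\Lambda)\ge0$ if and only if $\gamma(\nabla)\Lambda\ge0$.

Note that $\mathcal O\subset\mathcal A_T^0$ when $\sigma(T)\subset\overline{\mathbb D}$. In the proof of Theorem B we write $\gamma=\alpha f$.

### Proof that (ii) implies (i)

If $0$ is exceptional, write $\alpha=t^m\tilde\alpha$ with $\tilde\alpha(0)>0$, and replace $(\alpha,f)$ by $(\tilde\alpha,t^mf)$. This preserves (ii), and $\mathcal S(\tilde\alpha)\subset\mathcal S(\alpha)$. So we may assume that $0$ is not exceptional.

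If there is no exceptional point, Theorem A applies. Otherwise there is exactly one, say $s>0$, since $\gamma(s)=0$ and $\gamma<0$ on $(s,1]$. Testing on approximate eigenvectors gives $\gamma\ge0$ on $\Sigma(T)$. Hence $r(T)^2\le s$.

The functions $(s-t)\alpha$ and $f/(s-t)$ lie in $\mathcal O$. On $[0,s)$ they have the signs of $\alpha$ and $f$, and the second is positive at $s$. By Theorem A we may assume, after a similarity, that $((s-t)\alpha)(T^*,T)\ge0$.

Fix $x\in H$, and put $\Lambda_n=\|T^nx\|^2$ and $\xi=\alpha(\nabla)\Lambda$. Then $\xi_{n+1}\le s\xi_n$, so $\xi_n\le s^n\xi_0$. For $y>s$ close to $s$,
$$\frac{\xi_0}{1-s/y}\ \ge\ \sum_n\xi_ny^{-n}=\alpha(y)\sum_n\Lambda_ny^{-n}-\sum_j\alpha_j\sum_{n<j}\Lambda_ny^{j-n}.$$
The first term on the right is nonnegative. The second stays bounded as $y\downarrow s$, because $\alpha\in\mathcal O$ and $r(T)\le1$. Hence $\xi_0\ge0$, that is, $\alpha(T^*,T)\ge0$.

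### Proof that (i) implies (ii)

Applying (i) to the scalar operator $\sqrt t$ shows that
$$\alpha(t)<0\ \Longrightarrow\ f(t)>0\qquad(0\le t\le1).\tag{8}$$
Let $\alpha(s)\le0$ and $f(s)\le0$. By (8), $s$ is a zero of $\alpha$. Let $m\ge1$ be its order.

Suppose that $s=0$ and $\alpha_m<0$. Then (8) forces $f(0)=0$. A matrix $T$ with $T^m\ne0=T^{m+1}$ satisfies $\gamma(T^*,T)=0$. But $\alpha(\Phi)X=\alpha_mT^{*m}XT^m$ is not positive for any $X\gg0$, contrary to (i). This settles the case $s=0$.

Now let $s>0$. Write
$$\alpha(st)=(t-1)^m\beta(t),\qquad c=\beta(1).$$
Then $c$ has the sign of $\alpha^{(m)}(s)$, and $\beta$ has radius of convergence greater than $1/s$.

**Lemma 6.** *Assume (i). For all large integers $h$, let $\mu^h$ be a positive sequence such that*
$$\gamma(s\nabla)\mu^h\ge0,\qquad\mu^h_{n+j}\le C(1+j)^ds^{-j}\mu^h_n,\tag{9}$$
*with $C,d$ independent of $h,n,j$. Let $\mathcal I$ be $\{0,\dots,m\}$ or $\{0,1,2,\dots\}$. Suppose that $\mu^h_{ih+j}\to Q(i)<\infty$ as $h\to\infty$, for all $i\in\mathcal I$ and $j\ge0$. Then there are a constant $C'$ and a function $F$ on $\mathcal I$ with $Q\le F\le C'Q$ and*
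$$c\,(\nabla-1)^mF(i)\ge0\qquad\text{whenever }i,i+m\in\mathcal I.$$

*Proof.* Put $\Lambda^h_n=s^n\mu^h_n$ and $T=\bigoplus_hT_{\Lambda^h}$. By (9), $\|T^j\|^2\le C(1+j)^d$ and $\gamma(T^*,T)\ge0$. So there is $X$ with $I\le X\le C'I$ and $\alpha(\Phi)X\ge0$.

The sequences $\tilde\mu^h_n=s^{-n}\langle Xe_n^h,e_n^h\rangle$ satisfy $\mu^h\le\tilde\mu^h\le C'\mu^h$ and $\alpha(s\nabla)\tilde\mu^h\ge0$. Applying $(1+\nabla+\dots+\nabla^{h-1})^m$ gives
$$\beta(\nabla)(\nabla^h-1)^m\tilde\mu^h\ge0.$$

Pass to a subsequence of $h$ along which $\tilde\mu^h_{ih+j}\to F_j(i)\in[Q(i),C'Q(i)]$ for all $i\in\mathcal I$ and $j\ge0$. Evaluate the last inequality at $n=ih+j$. Dominated convergence, justified by (9), yields
$$\sum_l\beta_l\,(\nabla-1)^mF_{j+l}(i)\ge0,$$
where $\nabla$ now acts on $i$. Apply a Banach limit in $j$, and let $F(i)$ be the Banach limit of $F_j(i)$. Since $\sum|\beta_l|<\infty$ and $\sum\beta_l=c$, the claim follows. ∎

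We apply the lemma three times.

*Step 1: $f(s)=0$ and $f'(s)\le0$.* Suppose that $f<0$ immediately to the left of $s$. By (8), $\alpha>0$ there. So $\gamma<0$ there, and $(-1)^mc>0$.

Put $\mu^h_n=1+1/h-e^{-n/h}$. For large $h$,
$$\gamma(s\nabla)\mu_n^h=-\gamma(se^{-1/h})e^{-n/h}\ge0,\qquad\mu^h_{n+j}\le(1+j)\mu^h_n.$$
Lemma 6, with $Q(i)=1-e^{-i}$, gives a bounded sequence $F$ with $(1-\nabla)^mF\ge0$ and $F(0)=0<F(1)$.

If $k\ge1$ and $(1-\nabla)^{k+1}F\ge0$, then $(1-\nabla)^kF$ is nonincreasing and has bounded partial sums, so it is nonnegative. By descent $F$ is nonincreasing, which is a contradiction.

Thus $f\ge0$ immediately to the left of $s$. Since $f(s)\le0$, this gives $f(s)=0$ and $f'(s)\le0$. In particular, $\gamma$ vanishes at $s$ to order at least $m+1$.

*Step 2: $c>0$ and $f'(s)<0$.* Let
$$Z=\{i\in\{0,\dots,m\}:c(-1)^{m-i}>0\}.$$
In Lemma 6, the zero set of $Q$ in $\{0,\dots,m\}$ cannot equal $Z$. If it did, we would have
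$$c(\nabla-1)^mF(0)=\sum_{i\notin Z}c(-1)^{m-i}\binom miF(i)<0.$$

Put $Q_0(x)=\prod_{i\in Z}(x-i)^2$, with the factor $x^2$ replaced by $x$ if $0\in Z$. Then $Q_0\ge0$ on $[0,\infty)$. Its degree is $m$ if $c<0$, and $m+1$ if $c>0$.

For any polynomial $Q$ of degree $d$, each derivative is bounded in modulus by a multiple of $1+|Q|$. So Taylor's formula gives
$$|Q((n+j)/h)|+1/h\le C(1+j)^d\big(|Q(n/h)|+1/h\big).\tag{10}$$

Suppose that $c<0$ or $f'(s)=0$. Then $\gamma$ vanishes at $s$ to order greater than $\deg Q_0$. Hence $\mu_n^h=Q_0(n/h)+1/h$ satisfies $\gamma(s\nabla)\mu^h=0$. By (10), Lemma 6 applies with $Q=Q_0$, whose zero set is $Z$. This is a contradiction.

*Step 3: $\gamma<0$ on $(s,1]$.* Suppose that $\gamma(\lambda s)\ge0$ for some $\lambda$ with $1<\lambda\le1/s$. Since $c>0$, we have $m\in Z$. So $Q(x)=Q_0(x)/(m-x)$ is a polynomial of degree $m$ that is nonnegative on $[0,m]$ and has zero set $Z$.

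Because $Q(m)=0$, there is $A\ge1$ with $|Q(m+j/h)|\le A\lambda^j/(2h)$ for all $j\ge0$ and $h\ge1$. Put
$$\mu_n^h=Q(n/h)+\frac Ah\big(1+\lambda^{n-mh}\big).$$
This is comparable, uniformly in $n$ and $h$, to $|Q(n/h)|+(1+\lambda^{n-mh})/h$. So the growth bound in (9) follows from (10) and $\lambda\le1/s$. Also
$$\gamma(s\nabla)\mu_n^h=\frac Ah\,\gamma(\lambda s)\,\lambda^{n-mh}\ge0,$$
and $\mu^h_{ih+j}\to Q(i)$ for $0\le i\le m$. This is again a contradiction.

Hence $s$ is exceptional, and Theorem B is proved. ∎

### Proof of Corollary 2

(a) If $\gamma(1)=0$, apply Theorem B with $\alpha=1-t$ and $f=\gamma/(1-t)$. The point $1$ is not exceptional, and $f(1)=-\gamma'(1)$.

If $\gamma(1)<0$, then $1\notin\Sigma(T)$. So $r(T)<1$, and $X=\sum T^{*n}T^n$ satisfies $X\gg0$ and $X\ge\Phi(X)$.

If $\gamma(1)>0$, the matrix $\left(\begin{smallmatrix}1&\eta\\0&1\end{smallmatrix}\right)$ satisfies the inequality for small $\eta>0$, and it is not power bounded.

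(b) We use [1, Theorem 1.5]: if $0<b<b'$, $b$ is not an integer, $T$ is a $b'$-contraction and $(1-t)^b\in\mathcal A_T$, then $T$ is a $b$-contraction.

If $f>0$ immediately to the left of $1$, write $f=(1-t)^k\tilde f$ with $\tilde f(1)>0$. By Corollary 1, $T$ is similar to an $(a+k)$-contraction. By the quoted theorem, that operator is an $a$-contraction.

Otherwise $f<0$ on some interval $(1-\varepsilon,1)\subset(0,1)$. Put
$$y_l=1-\varepsilon2^{-l},\qquad\Lambda_n=1+\sum_{l\ge1}(1-y_l^n).$$
Then $\Lambda_n\to\infty$, $\Lambda_n=O(\log n)$, and $\Lambda_{n+j}\le\Lambda_n\Lambda_j$. So $T=T_\Lambda$ has $r(T)\le1$, and $(1-t)^b\in\mathcal A_T$ for every $b>0$. With $\gamma=(1-t)^af$ we have
$$\gamma(\nabla)\Lambda_n=-\sum_l\gamma(y_l)y_l^n\ge0.$$

If $T$ were similar to an $a$-contraction, it would be similar to a $b$-contraction with $0<b<\min(a,1)$. There would then be a sequence $\tilde\Lambda_n\to\infty$ with $(1-\nabla)^b\tilde\Lambda\ge0$. This says that each term is at least a convex combination of the later terms, which fails at the last index where $\tilde\Lambda$ attains its minimum. ∎

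## 6. Proof of Theorem C

The notation of this section is independent of that of Sections 2–4.

Fix $\tau\in(\theta,1)$, and decrease $\varepsilon$ so that $\varepsilon<\theta$ and $\tau<1-2\varepsilon$. Choose $\delta>0$ small, and then an integer $M$ large, so that
$$\tau e^{-\delta}(1-M^{-\delta})\ge\theta.$$

The letters $p,r,d,k$ denote finitely supported sequences $(p_1,p_2,\dots)$ of nonnegative integers, and $\mathbf e_l$ is the $l$-th unit sequence. We use multi-index notation and the convention $0^0=1$. Write $C(p)=|p|!/p!$ for the multinomial coefficient. It is nondecreasing in each coordinate of $p$.

### Step 1: a weight on multi-indices

Let $a_l=l^\delta-(l-1)^\delta$, and let
$$\mathcal B=\{p:\ p_l\le Ml\text{ for all }l,\text{ and }p_l=0\text{ for }l>|p|\}.$$
Put $u(p)=\tau^ii^{-\delta i}a^p$ if $p\in\mathcal B$ and $|p|=i$. Put $u=0$ outside $\mathcal B$. The multinomial theorem gives
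$$\sum_{|p|=i}C(p)u(p)\le\tau^ii^{-\delta i}(a_1+\dots+a_i)^i=\tau^i.\tag{11}$$

Let $p\in\mathcal B$ with $|p|=i$. If $i/M<l\le i+1$, then $p+\mathbf e_l\in\mathcal B$. The sum of $a_l$ over these $l$ is at least $(1-M^{-\delta})(i+1)^\delta$. Therefore
$$\sum_lu(p+\mathbf e_l)\ge\tau\Big(\frac i{i+1}\Big)^{\delta i}(1-M^{-\delta})\,u(p)\ge\theta u(p).\tag{12}$$
This also holds trivially for $p\notin\mathcal B$.

### Step 2: the series $g$

Set $\pi_0=1$, and define recursively for $l\ge1$
$$x_l=\varepsilon2^{-l}\pi_{l-1},\qquad\pi_l=\prod_{j\le l}x_j^{Mj}.$$
For $l\ge2$ choose an integer $R_l$ with $2^{-R_l}\le2^{-l}\pi_l$. Put $N_1=1$ and $N_l=R_lN_{l-1}$. Then $N_l\to\infty$. Since $1>x_l\ge\pi_l\ge2^{-R_l}$, we also have
$$x_l^{1/N_l}\to1.\tag{13}$$
Define
$$g=\sum_lx_lt^{N_l},\qquad\nu(r)=\sum_lr_lN_l,\qquad\kappa=\frac1{1-g}=\sum_rC(r)x^rt^{\nu(r)}.$$
Then $g(1)\le\varepsilon$. We claim that for $p\in\mathcal B$ with $|p|=i$,
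$$\sum_{j\ge\nu(p)}\kappa_j=\sum_{r:\,\nu(r)\ge\nu(p)}C(r)x^r\le3E(p),\qquad E(p):=\frac{(i+1)\,C(p)\,x^p}{(1-2\varepsilon)^{i+2}}.\tag{14}$$

First, since $(d+k)!\ge d!\,k!$, for any multi-index $d$ and integer $R\ge0$ we have
$$\sum_{|k|\ge R}C(d+k)x^{d+k}\le C(d)x^d\sum_{n\ge R}\binom{|d|+n}n\varepsilon^n\le\frac{2^{-R}\,C(d)\,x^d}{(1-2\varepsilon)^{|d|+1}}.\tag{15}$$

The term $r=p$ contributes at most $E(p)$ to (14). Group the other terms by the largest index $l$ with $r_l\ne p_l$. There are two cases.

*Terms with $r_l>p_l$.* Let $d=(0,\dots,0,p_l+1,p_{l+1},\dots)$. Then $r\ge d$, and
$$|d|\le i+1,\qquad C(d)\le(i+1)C(p),\qquad x^d\le x_lx^p/\pi_{l-1}\le2^{-l}x^p.$$
By (15) with $R=0$, these terms contribute at most $2^{-l}E(p)$.

*Terms with $r_l<p_l$.* The condition $\nu(r)\ge\nu(p)$ forces $\sum_{j<l}r_jN_j\ge N_l$. So $l\ge2$ and $\sum_{j<l}r_j\ge R_l$. Let $d=(0,\dots,0,p_{l+1},p_{l+2},\dots)$. Then $r=d+k$ with $|k|\ge R_l$, and
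$$|d|\le i,\qquad C(d)\le C(p),\qquad x^d\le x^p/\pi_l.$$
By (15) with $R=R_l$, these terms also contribute at most $2^{-l}E(p)$.

Summing over $l$ proves (14).

### Step 3: the shift

Define
$$v_n=\sum_{\nu(p)=n}u(p)x^{-p},\qquad V_n=v_0+\dots+v_n,\qquad\Lambda=\kappa(\nabla)V.$$
Each $v_n$ is a finite sum, and $v_0=1$. By (14) and (11),
$$\Lambda_0=\sum_pu(p)x^{-p}\sum_{j\ge\nu(p)}\kappa_j\le3\sum_i\frac{(i+1)\tau^i}{(1-2\varepsilon)^{i+2}}<\infty.$$

Since $\kappa=1+g\kappa$, we have $\Lambda=V+g(\nabla)\Lambda$. In particular $\Lambda_n\ge1$ and $x_l\Lambda_{n+N_l}\le\Lambda_n$. Taking $l=1$ shows that every $\Lambda_n$ is finite and that $T=T_\Lambda$ is bounded. For general $l$ we get $\|T^{N_l}\|^2\le1/x_l$, so $r(T)\le1$ by (13). The inequality $g(\nabla)\Lambda\le\Lambda$ says that $g\in\mathcal A_T$ and $\|g\|_T\le1$.

By (12),
$$(g(\nabla)v)_n=\sum_lx_lv_{n+N_l}\ge\sum_{\nu(p)=n}x^{-p}\sum_lu(p+\mathbf e_l)\ge\theta v_n.\tag{16}$$
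Hence $w=(\nabla-1)\Lambda=\kappa(\nabla)\nabla v$ satisfies $g(\nabla)w\ge\theta w$. Therefore
$$(1-\nabla)(\theta-g(\nabla))\Lambda=g(\nabla)w-\theta w\ge0,$$
which is the required operator inequality.

Finally, $v$ is unbounded. Otherwise (16) would give $\theta\sup v\le\varepsilon\sup v$, which is impossible because $\varepsilon<\theta$ and $v_0=1$. Since $\|T^ne_0\|^2=\Lambda_n\ge v_n$, the operator $T$ is not power bounded. ∎
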